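\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\Sn}{\mathbb S_n}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\gr}{\operatorname{gr}}

\title[Analogs of the von Staudt theorem]{Analogs of the von Staudt theorem \protect\\ in chromatic homotopy theory}
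\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55T15, 55Q45; Secondary 11B68, 55N22, 55P42.}

\begin{document}

\begin{abstract}
The groups on the $1$-line of the Adams--Novikov spectral sequence are cyclic, and their orders are denominators of Bernoulli numbers. We determine the order of growth of every other line. At each prime $p$ and for each $s\ge2$, the group $\Ext^{s,2k}$ is generated by $O((\log k)^{s-1})$ elements, and this order is attained for almost all $k$ divisible by $p-1$. The lower bound comes from Greek letter elements. We show that at every height and every prime, almost all of those in a typical degree are linearly independent.

We also evaluate the alternating product of the orders of all the lines. It is the von Staudt product, taken over prime powers instead of primes. Finally, we give polylogarithmic bounds for $K(n)$-local homotopy groups of finite spectra of type at least $n-1$.

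\smallskip
\noindent\textbf{Keywords.} Bernoulli numbers, Adams--Novikov spectral sequence, Greek letter elements.
\end{abstract}

\maketitle
\tableofcontents

The theorem of Clausen and von Staudt reads off the denominator of a Bernoulli number from the divisors of its index. For even $k>0$,
\begin{equation*}
\text{denominator of }B_k=\prod_{(p-1)\mid k}p.
\end{equation*}
Let $D_k$ be the denominator of $B_k/2k=-\zeta(1-k)/2$ when $k$ is even, and set $D_k=2$ when $k$ is odd. Adams found these numbers in the image of the $J$-homomorphism \cite{AdamsII,AdamsIV}. Novikov \cite{Novikov} found them on the $1$-line of the Adams--Novikov spectral sequence (ANSS):
\begin{equation*}
\Ext^{1,2k}_{MU_*MU}(MU_*,MU_*)\cong\Z/D_k\qquad(k>0,\ k\ne2).
\end{equation*}
Zhang \cite{Zhang} twisted the picture by Dirichlet characters and obtained spectra whose homotopy groups record denominators of Dirichlet $L$-values. Elmanto and Zhang \cite{EZ} continued with Artin $L$-functions.

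All of this takes place at chromatic height $1$. One would like to know what replaces the von Staudt theorem at the other heights, that is, on the other lines of the ANSS. Fix a prime $p$ and write $\Ext^{s,2k}$ for the $p$-local $E_2$-page. The $2$-line was computed by Miller--Ravenel--Wilson \cite{MRW} for odd $p$ and by Shimomura \cite{Shimomura} for $p=2$. Behrens \cite{Behrens} described it by congruences of modular forms. As far as we know, no line with $s\ge3$ has been computed completely at any prime, and no bound better than polynomial in $k$ has been given for its rank. Burklund \cite{Burklund} studied the complementary question in which all filtrations are counted together. He bounded the rank of the $t$-th stable stem by $\exp(O(\log^3t))$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}\hline
\textbf{Line}&\textbf{Main family}&\textbf{Typical rank of $\Ext^{s,2k}$}\\\hline
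$s=1$&$\alpha$&$1$\\\hline
$s=2$&$\beta$&of order $\log k$\\\hline
$s\ge3$&$\gamma,\delta,\dots$&?\\\hline
\end{tabular}
\smallskip
\caption{Sizes of the lines of the ANSS}
\end{table}

In this paper we fill in the last entry, for all $s$ and $p$. Put
\begin{equation*}
\gamma_s=\frac{p-1}{p^s-1}\cdot\frac{(1-1/p)^{s-1}}{(s-1)!}.
\end{equation*}

\begin{thm*}\textup{(\ref{thm:main})}
Let $p$ be any prime and let $s\ge2$.
\begin{enumerate}
\item There is a constant $C$ such that, for all $k\ge2$, the group $\Ext^{s,2k}$ is a $\Z/D_k$-module with at most $C(\log k)^{s-1}$ generators.
\item For every $\varepsilon>0$, it needs at least $(\gamma_s-\varepsilon)(\log_pk)^{s-1}$ generators for all $k$ in a subset of density one of the multiples of $p-1$.
\end{enumerate}
\end{thm*}

The group is zero when $(p-1)\nmid k$. So the theorem gives the exact order of growth of each line, both in the worst case and in a typical degree. It also shows that the Dirichlet series $\sum_k\log|\Ext^{s,2k}|\,k^{-z}$ blows up at $z=1$ at the same rate as $\zeta(z)^s$ (Corollary \ref{cor:series}).

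The upper bound is the main step, and it is also the key to the lower bound. It is easy to write down many $n$-th Greek letter elements in $\Ext^{n,*}$. The difficulty is to show that they are not zero. Miller--Ravenel--Wilson did this for the $\gamma$-family, and some further elements are known to be nonzero when $p$ is large compared with $n$; see for example \cite{WZ}. We observe that every relation among $n$-th Greek letter elements comes from lines of lower filtration, and that those lines are too small to supply many relations.

\begin{thm*}\textup{(\ref{thm:greek})}
Let $p$ be any prime and let $n\ge2$. The Greek letter elements in $\Ext^{n,2k}$ attached to admissible sequences satisfy at most $O((\log k)^{n-2})$ independent linear relations. For almost all $k$ divisible by $p-1$, there are at least $(\gamma_n-o(1))(\log_pk)^{n-1}$ such sequences.
\end{thm*}

Although the individual orders are out of reach, their alternating product has a closed form. For a prime power $q$, let $p(q)$ be the prime dividing it.

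\begin{thm*}\textup{(\ref{thm:product})}
For every $k\ge1$,
\begin{equation*}
\prod_{s\ge1}\left|\Ext^{s,2k}_{MU_*MU}(MU_*,MU_*)\right|^{(-1)^{s+1}}=\prod_{\substack{q\text{ a prime power}\\(q-1)\mid k}}p(q).
\end{equation*}
\end{thm*}

At height $1$, the von Staudt theorem says that $\pi_kS^0_{K(1)}$ has length $O(\log|k|)$ for $k\ne0,-1$. At height $2$ and $p\ge5$ the groups are known \cite{SY}. At general heights, their finite generation was proved only recently \cite{OpenAI}. Our bounds make this quantitative.

\begin{thm*}\textup{(\ref{thm:moore}, \ref{cor:Kn})}
Let $p$ be any prime and let $n\ge2$. There are constants $C$ and $c$, depending only on $p$ and $n$, with the following properties.
\begin{enumerate}
\item For every generalized Moore spectrum $M=M(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})$ and every $k\in\Z$,
\begin{equation*}
\len\pi_kL_{K(n)}M\le Ca_0\bigl(\log(2+\max_{h\ge1}a_h)\bigr)^c.
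\end{equation*}
\item If $X$ is a finite spectrum of type at least $n-1$, then $\pi_kL_{K(n)}X$ has length $O((\log|k|)^c)$ as $|k|\to\infty$.
\item The rank of $\pi_kS^0_{K(n)}$ is $O(|k|^{n-2}(\log|k|)^c)$.
\end{enumerate}
\end{thm*}

Parts (2) and (3) use \cite{OpenAI}. Nothing else in the paper does. We expect (3) to hold without the factor $|k|^{n-2}$, but we have not proved this for $n\ge3$. We also stress that the first three theorems concern the $E_2$-page. They bound the stable stems from above in each filtration, but they do not produce permanent cycles.

We briefly describe the proof of the upper bound. The algebraic Novikov spectral sequence \cite{Novikov,Miller} reduces it to a question about the cohomology of a pro-unipotent group scheme. The Frobenius kernel of this group acts freely where $v_h$ is invertible. It follows that a \emph{fixed} power of $v_h$ carries every class of degree $k$ into the image of Frobenius, and hence to a class of degree about $k/p$. The classes killed by that power come from filtration $s-1$. There are $O(\log k)$ steps before the degree is bounded, so each line costs one logarithm.

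Frobenius kernels are a standard tool for bounding the cohomology of algebraic groups; see \cite{PS}. Bockstein differentials of $p$-power length are familiar from \cite{MRW} and, in the algebraic Novikov setting, from \cite{Andrews}. What is new here is a recursion that controls all lines without computing any differential.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc}\hline
\textbf{The $1$-line}&\textbf{All lines}\\\hline
Cyclic&Rank of order $(\log k)^{s-1}$\\\hline
Order dividing $D_k$&Exponent dividing $D_k$\\\hline
Product over primes with $(p-1)\mid k$&Product over prime powers with $(q-1)\mid k$\\\hline
Growth of $\zeta(z)$ at $z=1$&Growth of $\zeta(z)^s$ at $z=1$\\\hline
\end{tabular}
\smallskip
\caption{The von Staudt theorem and its analogs}
\end{table}

\subsection*{Notations and conventions}
\begin{itemize}
\item The \emph{weight} of a homogeneous element is half of its internal degree. The Hazewinkel generators $v_i\in BP_*$ and the generators $t_i\in BP_*BP$ have weight $|v_i|=|t_i|=p^i-1$.
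\item For a $BP_*BP$-comodule $M$, we write $H^s(M)_k=\Ext^{s,2k}_{BP_*BP}(BP_*,M)$. For a comodule $M$ over a Hopf algebra $P$, we write $H^s(P;M)_k$ in the same way.
\item $I_n=(p,v_1,\dots,v_{n-1})$. A sequence $(p,v_1^{a_1},\dots,v_r^{a_r})$ is \emph{invariant} if each term is invariant modulo the previous ones.
\item The \emph{rank} of a finitely generated module over $\Z_{(p)}$ or $\Z_p$ is its minimal number of generators. Dimensions are taken over $\Fp$, and $\ord$ is the $p$-adic valuation.
\item $\lambda(K)=\log(K+2)$. Implied constants may depend on $p$, on the cohomological degree and on the height. They never depend on the weight or on the exponents $a_h$.
\end{itemize}

\section{From Bernoulli numbers to the Adams--Novikov $E_2$-page}

\subsection{The exponent}
We begin with a well-known bound.

\begin{prop}\label{prop:exponent}
For $k\ge1$, the group $\Ext^{s,2k}$ is finite and is killed by $D_k$. In particular, it vanishes unless $(p-1)\mid k$, and its exponent divides $p^{\ord(k)+2}$.
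\end{prop}

\begin{proof}
The group is finitely generated over $\Z_{(p)}$. It is the cohomology of the $k$-th power of the Hodge line bundle on the moduli stack of formal groups over $\Z_{(p)}$. For $a\in\Z_{(p)}^\times$, multiplication by $a$ on formal groups is an automorphism of the identity functor of this stack, so it acts as the identity on cohomology. It acts on the line bundle by $a^k$. Hence all the numbers $a^k-1$ kill the group. They generate the ideal $(D_k)$ of $\Z_{(p)}$ by \cite[\S2]{AdamsII}.
\end{proof}

\subsection{A product over prime powers}

\begin{thm}\label{thm:product}
For $k\ge1$,
\begin{equation*}
\sum_{s\ge1}(-1)^{s+1}\len\Ext^{s,2k}=\#\{i\ge1:(p^i-1)\mid k\}.
\end{equation*}
Consequently, the alternating product of the orders of the groups $\Ext^{s,2k}_{MU_*MU}(MU_*,MU_*)$ is $\prod_{(q-1)\mid k}p(q)$, where $q$ runs over prime powers.
\end{thm}

\begin{proof}
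The Hurewicz map embeds $BP_*$ in the comodule $H_*BP=BP_*(H\Z_{(p)})=\Z_{(p)}[m_1,m_2,\dots]$. This comodule is extended, so its cohomology is $\Z_{(p)}$ in bidegree $(0,0)$. Let $N=H_*BP/BP_*$. Then $H^s(N)_k\cong\Ext^{s+1,2k}$ for $k\ge1$ and $s\ge0$.

Since $v_i$ equals $pm_i$ plus decomposables, the Hurewicz map is triangular in the monomial bases. The diagonal entry at $\prod v_i^{e_i}$ is $p^{\sum e_i}$. Put $T(z)=\prod_{i\ge1}(1-z^{p^i-1})^{-1}$. Summing $\sum e_i$ over all monomials gives
\begin{equation*}
\sum_k\len(N_k)z^k=T(z)\sum_{i\ge1}\frac{z^{p^i-1}}{1-z^{p^i-1}}.
\end{equation*}
The $s$-th term of the normalized cobar complex of $N$ has this length series multiplied by $(T(z)-1)^s$. In each weight the complex is finite. As $\sum_s(-1)^s(T(z)-1)^s=T(z)^{-1}$, its Euler characteristic in weight $k$ is the coefficient of $z^k$ in $\sum_iz^{p^i-1}/(1-z^{p^i-1})$. This proves the first formula. The second follows by multiplying over all $p$.
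\end{proof}

\begin{exmp}
For $k=4$, the groups on the lines $s=1,2,3,4$ have orders $240,4,1,2$. The alternating product is $30$, and the prime powers with $(q-1)\mid4$ are $2,3,5$. For $k=3$, the orders are $2,1,2$, and the prime powers are $2,4$.
\end{exmp}

\subsection{The algebraic Novikov spectral sequence}
Let $P=\Fp[t_1,t_2,\dots]$ be the Hopf algebra with
\begin{equation*}
\Delta(t_i)=\sum_{a+b=i}t_a\otimes t_b^{p^a},\qquad t_0=1.
\end{equation*}
For $h\ge1$, let $Q_h=\Fp[v_h,v_{h+1},\dots]$ be the $P$-comodule algebra with
\begin{equation}\label{eqn:coaction}
\psi(v_i)=\sum_{a=h}^iv_a\otimes t_{i-a}^{p^a}.
\end{equation}
Thus $v_h$ is invariant in $Q_h$, and $Q_h/(v_h)=Q_{h+1}$.

Filter the cobar complex of $BP_*/I_h$ by powers of the invariant ideal $(p,v_1,v_2,\dots)$. The associated graded object is the cobar complex of $P$ with coefficients in $Q_h$; see \cite{Miller} or \cite[\S4.4]{green}. In each weight and each cohomological degree the filtration is finite. Therefore
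\begin{equation}\label{eqn:novikov}
\dim H^s(BP_*/I_h)_k\le\dim H^s(P;Q_h)_k<\infty.
\end{equation}

\section{Upper bounds from Frobenius kernels}

Let $P_j\subseteq P$ be the Hopf subalgebra of $p^j$-th powers. By \eqref{eqn:coaction}, $Q_h$ is a $P_j$-comodule for $0\le j\le h$. The quotient
\begin{equation*}
A_j=P_j/\!/P_{j+1}=\Fp[\tau_1,\tau_2,\dots]/(\tau_i^p),\qquad\tau_i=t_i^{p^j},
\end{equation*}
is the coordinate ring of the Frobenius kernel of $\operatorname{Spec}P_j$. Each $\tau_i$ is primitive. For a $P_j$-comodule $M$, there is a Cartan--Eilenberg spectral sequence
\begin{equation}\label{eqn:CE}
H^a(P_{j+1};H^b(A_j;M))\Longrightarrow H^{a+b}(P_j;M).
\end{equation}

\subsection{Cohomology of the Frobenius kernel}
Fix $h\ge1$ and put $x=v_h$. The coaction of $A_h$ on $Q_h$ is
\begin{equation*}
x\longmapsto x\otimes1,\qquad v_{h+i}\longmapsto v_{h+i}\otimes1+x\otimes\tau_i\quad(i\ge1).
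\end{equation*}
Let $Q_h^p\subseteq Q_h$ be the subring of $p$-th powers.

\begin{lem}\label{lem:kernel}
We have $H^0(A_h;Q_h)=\bigoplus_{a=0}^{p-1}x^aQ_h^p$. For $b>0$, the group $H^b(A_h;Q_h)$ is killed by $x^{p-1}$.
\end{lem}

\begin{proof}
First take a single variable $v$, with coaction $v\mapsto v\otimes1+x\otimes\tau$. The cohomology of $\Fp[\tau]/(\tau^p)$ with coefficients in $\Fp[x,v]$ is computed by the periodic complex
\begin{equation*}
\Fp[x,v]\xrightarrow{\ D\ }\Fp[x,v]\xrightarrow{D^{p-1}}\Fp[x,v]\xrightarrow{\ D\ }\cdots,\qquad D=x\frac{\partial}{\partial v}.
\end{equation*}
Use the basis $1,v,\dots,v^{p-1}$ over $\Fp[x,v^p]$. We have $Dv^a=axv^{a-1}$. The map $D^{p-1}$ sends $v^{p-1}$ to $-x^{p-1}$ and kills the other basis elements. So the complex is the direct sum of $\Fp[x,v^p]$, placed in degree $0$, and two-term complexes of free $\Fp[x]$-modules with differential $x$ or $x^{p-1}$. Multiplication by $x^{p-1}$ is null-homotopic on each two-term complex.

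The cohomology $H^*(A_h;Q_h)$ is computed by the tensor product over $\Fp[x]$ of these complexes, one for each variable $v_{h+i}$. Only finitely many factors matter in each weight. The tensor product is the direct sum of $\Fp[x,v_{h+1}^p,v_{h+2}^p,\dots]$ in degree $0$ and a complex on which $x^{p-1}$ is null-homotopic. The latter has no $H^0$, because $H^0$ is a submodule of a free $\Fp[x]$-module.
\end{proof}

The exponent $p-1$ does not depend on the weight or on the number of variables. This is what makes the next result possible.

\begin{prop}\label{prop:recursion}
Let $c=s(p-1)$. For every $k\ge0$ there is an integer $k'\le(k+c|x|)/p$ such that
\begin{equation*}
\dim H^s(P_h;Q_h)_k\le\dim H^s(P_h;Q_h)_{k'}+c\cdot\max_{l\le k+c|x|}\dim H^{s-1}(P_h;Q_{h+1})_l.
\end{equation*}
\end{prop}

\begin{proof}
We estimate the kernel and the image of
\begin{equation*}
x^c\colon H^s(P_h;Q_h)_k\longrightarrow H^s(P_h;Q_h)_{k+c|x|}.
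\end{equation*}
The kernel is a quotient of $H^{s-1}(P_h;Q_h/(x^c))_{k+c|x|}$. The comodule $Q_h/(x^c)$ is filtered by $c$ shifted copies of $Q_{h+1}$. This gives the second term.

For the image, consider the edge map of \eqref{eqn:CE}:
\begin{equation*}
H^s(P_{h+1};H^0(A_h;Q_h))\longrightarrow H^s(P_h;Q_h).
\end{equation*}
The spectral sequence is $\Fp[x]$-linear. The cokernel of the edge map has a filtration with $s$ quotients, which come from the rows $b=1,\dots,s$. Each is killed by $x^{p-1}$ by Lemma \ref{lem:kernel}. So the image of $x^c$ lies in the image of the edge map.

By Lemma \ref{lem:kernel} again, the source of the edge map is $\bigoplus_{a=0}^{p-1}x^aH^s(P_{h+1};Q_h^p)$. Frobenius identifies the pair $(P_h,Q_h)$ with $(P_{h+1},Q_h^p)$ and multiplies weights by $p$. Since $|x|=p^h-1$ is prime to $p$, there is exactly one $a\in\{0,\dots,p-1\}$ for which
\begin{equation*}
k'=\frac{k+(c-a)|x|}{p}
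\end{equation*}
is an integer. In weight $k+c|x|$, the source of the edge map is therefore the single group $H^s(P_h;Q_h)_{k'}$.
\end{proof}

\subsection{One logarithm for each line}

\begin{thm}\label{thm:upper}
For $s\ge0$, $h\ge1$ and $0\le j\le h$, we have
\begin{equation*}
F^s_{j,h}(K):=\max_{k\le K}\dim H^s(P_j;Q_h)_k=O(\lambda(K)^s).
\end{equation*}
\end{thm}

\begin{proof}
We use induction on $s$, for all $j$ and $h$ at once.

\textbf{Case I: $j=h$.} When $s=0$, Proposition \ref{prop:recursion} gives $F^0_{h,h}(K)\le F^0_{h,h}(K/p)$, and hence $F^0_{h,h}(K)=1$. When $s>0$ and $K\ge4c|x|$, we have $(K+c|x|)/p\le5K/8$. So the proposition and the inductive hypothesis give
\begin{equation*}
F^s_{h,h}(K)\le F^s_{h,h}(5K/8)+c\,F^{s-1}_{h,h+1}(2K)\le F^s_{h,h}(5K/8)+O(\lambda(K)^{s-1}).
\end{equation*}
After $O(\lambda(K))$ iterations, the argument of $F^s_{h,h}$ is below $4c|x|$. Thus $F^s_{h,h}(K)=O(\lambda(K)^s)$.

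\textbf{Case II: $j<h$.} We descend on $j$. Now $A_j$ coacts trivially on $Q_h$, so
\begin{equation*}
H^b(A_j;Q_h)=H^b(A_j;\Fp)\otimes Q_h
\end{equation*}
as a $P_{j+1}$-comodule. Let $W$ be the part of $H^b(A_j;\Fp)$ of weight at most $K$. At most $N=\lfloor\log_p(K+1)\rfloor$ of the generators $\tau_i$ have weight at most $K$, and the cohomology of $\Fp[\tau]/(\tau^p)$ is one-dimensional in each degree. Hence $\dim W=O(\lambda(K)^b)$.

Since $P_{j+1}$ is connected, $W$ is a subcomodule, and its weight filtration has trivial quotients. In weights at most $K$ we may therefore replace $H^b(A_j;Q_h)$ by $W\otimes Q_h$, which is filtered by $\dim W$ shifted copies of $Q_h$. By \eqref{eqn:CE},
\begin{equation*}
F^s_{j,h}(K)\le\sum_{b=0}^sO(\lambda(K)^b)\,F^{s-b}_{j+1,h}(K)=O(\lambda(K)^s).\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:upper}
Let $k\ge1$.
\begin{enumerate}
\item For $s\ge1$, we have $\rank\Ext^{s,2k}=O(\lambda(k)^{s-1})$.
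\item Let $J=(p,v_1^{a_1},\dots,v_r^{a_r})$ be an invariant sequence. Then $H^s(BP_*/J)_k$ and $H^s(P;Q_1/J)_k$ have dimension $O(\lambda(k)^{s+r})$, uniformly in $a_1,\dots,a_r$.
\end{enumerate}
\end{cor}

\begin{proof}
For $r=0$, part (2) follows from Theorem \ref{thm:upper} and \eqref{eqn:novikov}. If an invariant element $y$ acts injectively on a comodule $M$, then
\begin{equation*}
\dim H^s(M/y)_k\le\dim H^s(M)_k+\dim H^{s+1}(M)_{k-|y|}.
\end{equation*}
This proves (2) by induction on $r$. It applies to $Q_1$ as well, because the leading form of an invariant element is invariant.

For (1), the rank of the finite group $\Ext^{s,2k}$ is the dimension of its subgroup of elements killed by $p$. That subgroup is a quotient of $H^{s-1}(BP_*/p)_k$.
\end{proof}

\begin{rem}
The filtration quotients of the stable stems are subquotients of the $E_2$-page. So for fixed $s\ge1$, the quotient of $\pi_t(S^0)_{(p)}$ by the elements of Adams--Novikov filtration greater than $s$ has rank $O((\log t)^{s-1})$.
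\end{rem}

\section{Computations with Greek letter elements}

Throughout this section $n\ge2$.

\subsection{Relations among Greek letter elements}

\begin{defn}
A sequence $\mathbf a=(a_1,\dots,a_n)$ of positive integers is \textbf{admissible} if $a_h\le p^{\ord(a_{h+1})}$ for $1\le h<n$. Its \textbf{weight} is
\begin{equation*}
k=a_n|v_n|-\sum_{h<n}a_h|v_h|.
\end{equation*}
Let $w_n(k)$ be the number of admissible sequences of weight $k$.
\end{defn}

An admissible sequence is nondecreasing. Since $|v_n|>\sum_{h<n}|v_h|$, all its terms are at most $k$. The following construction is classical; see \cite[\S3]{MRW} and \cite[\S5.1]{green}.

\begin{con}
We have $\eta_R(v_h)\equiv v_h\bmod I_h$. So $v_h^{p^m}$ is invariant modulo $(p,v_1^{p^m},\dots,v_{h-1}^{p^m})$. For an admissible $\mathbf a$, it follows that the sequence $(p,v_1^{a_1},\dots,v_n^{a_n})$ is invariant. Put $J_h(\mathbf a)=(p,v_1^{a_1},\dots,v_h^{a_h})$. Omitting shifts, we get short exact sequences of comodules
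\begin{equation}\label{eqn:ses}
0\longrightarrow BP_*/J_{h-1}(\mathbf a)\xrightarrow{\ v_h^{a_h}\ }BP_*/J_{h-1}(\mathbf a)\longrightarrow BP_*/J_h(\mathbf a)\longrightarrow0.
\end{equation}
Let $\delta_h$ be the connecting map of \eqref{eqn:ses}, and let $\delta_0$ be the one for multiplication by $p$ on $BP_*$. The \textbf{Greek letter element} attached to $\mathbf a$ is
\begin{equation*}
\alpha(\mathbf a)=\delta_0\delta_1\cdots\delta_{n-1}(v_n^{a_n})\in\Ext^{n,2k}.
\end{equation*}
It is killed by $p$. For example, $\alpha(j,t)=\beta_{t/j}$ and $\alpha(1,1,t)=\gamma_t$.
\end{con}

\begin{prop}\label{prop:relations}
The elements $\alpha(\mathbf a)$ of weight $k$ span an $\Fp$-vector space of dimension at least $w_n(k)-O(\lambda(k)^{n-2})$.
\end{prop}

\begin{proof}
The idea is to move all the elements into a single quotient of $BP_*$. Let $\rho$ be the least power of $p$ with $\rho\ge k$, and put $J_h=(p,v_1^\rho,\dots,v_h^\rho)$. This is an invariant sequence. For an admissible $\mathbf a$ of weight $k$, let
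\begin{equation*}
\mu_h\colon BP_*/J_h(\mathbf a)\longrightarrow BP_*/J_h
\end{equation*}
be multiplication by $\prod_{i\le h}v_i^{\rho-a_i}$, with $\mu_0$ the identity of $BP_*/p$.

The exponent $\rho-a_h$ is divisible by $p^{\ord(a_h)}$. So $v_h^{\rho-a_h}$ is invariant modulo $J_{h-1}(\mathbf a)$. By induction, $\mu_h$ is a comodule map, and the triple $(\mu_{h-1},\mu_{h-1}v_h^{\rho-a_h},\mu_h)$ is a map from \eqref{eqn:ses} to the corresponding sequence for $J_h$. Hence $\alpha(\mathbf a)$ is the image of the monomial
\begin{equation*}
v_1^{\rho-a_1}\cdots v_{n-1}^{\rho-a_{n-1}}v_n^{a_n}\in H^0(BP_*/J_{n-1})
\end{equation*}
under the composite of connecting maps
\begin{equation*}
H^0(BP_*/J_{n-1})\to H^1(BP_*/J_{n-2})\to\cdots\to H^{n-1}(BP_*/p)\to H^n(BP_*).
\end{equation*}
This composite does not depend on $\mathbf a$. The $w_n(k)$ monomials are distinct and nonzero, so they are linearly independent. All the weights that occur are $O(k)$.

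It remains to bound the kernels. For $1\le h\le n-1$, the kernel of the map out of $H^{n-1-h}(BP_*/J_h)$ is a quotient of $H^{n-1-h}(BP_*/J_{h-1})$. By Corollary \ref{cor:upper}(2), its dimension is
\begin{equation*}
O\bigl(\lambda(k)^{(n-1-h)+(h-1)}\bigr)=O(\lambda(k)^{n-2}).
\end{equation*}
The kernel of the last map is $\Ext^{n-1,2k}/p$. It has dimension $O(\lambda(k)^{n-2})$ by Corollary \ref{cor:upper}(1).
\end{proof}

\subsection{Counting admissible sequences}

\begin{prop}\label{prop:count}
For every $\varepsilon>0$, the set of positive integers $l$ with
\begin{equation*}
w_n((p-1)l)\ge(\gamma_n-\varepsilon)(\log_pl)^{n-1}
\end{equation*}
has density one.
\end{prop}

\begin{proof}
Put $\sigma_h=(p^h-1)/(p-1)$. These integers are prime to $p$, and $\sigma_{n-1}$ is prime to $\sigma_n$. Let $K$ be large, and put $L=\lfloor\log_pK-\sqrt{\log_pK}\rfloor$.

Fix $l\ge1$ and a set of positions $\mathbf m=(m_1,\dots,m_{n-1})$ with $0\le m_1<\cdots<m_{n-1}<L$. Starting with $y_1=-l$, define $a_h$ and $y_{h+1}$ for $1\le h<n$ by
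\begin{equation*}
1\le a_h\le p^{m_h},\qquad\sigma_ha_h\equiv y_h\pmod{p^{m_h}},\qquad y_{h+1}=y_h-\sigma_ha_h.
\end{equation*}
Then $a_h$ depends only on $l\bmod p^{m_h}$, and $p^{m_h}$ divides $y_{h+1}$. Call $\mathbf m$ \emph{good} for $l$ if
\begin{enumerate}
\item[(i)] $\ord(y_{h+1})=m_h$ for $1\le h<n$, and
\item[(ii)] $\sigma_n$ divides $y_n$.
\end{enumerate}
In that case set $a_n=-y_n/\sigma_n>0$. Condition (i) gives $\ord(a_{h+1})=m_h$ for all $h<n$. So $\mathbf a$ is admissible of weight $(p-1)l$, and it determines $\mathbf m$. Thus $w_n((p-1)l)\ge X(l)$, where $X(l)$ is the number of good $\mathbf m$.

The number $X(l)$ depends only on $l$ modulo $\sigma_np^L$. Since $\sigma_np^L=o(K)$, we may replace a uniformly random $l\in[1,K]$ by a uniformly random residue class. Then $l\bmod\sigma_n$ and $l\bmod p^L$ are independent.

The condition in (i) at position $m_h$ depends only on $l\bmod p^{m_h+1}$. Given $l\bmod p^{m_h}$, it has probability $1-1/p$. Given $l\bmod p^L$, condition (ii) has probability $1/\sigma_n$. So each $\mathbf m$ is good with probability $\theta=(1-1/p)^{n-1}/\sigma_n$, and
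\begin{equation*}
\mathbb E[X]=\binom L{n-1}\theta=(\gamma_n+o(1))(\log_pK)^{n-1}.
\end{equation*}

We now bound the variance. Put $g=\lfloor\sqrt L\rfloor$. For all but a proportion $O(g/L)$ of the pairs $(\mathbf m,\mathbf m')$, any two of the $2n-2$ positions differ by more than $g$. Take such a pair, and suppose that the largest position is $T=m'_{n-1}$. Use primes for the quantities attached to $\mathbf m'$.

The residue $l\bmod p^{T-g}$ determines all the $a_h$, the $a'_h$ with $h<n-1$, and the conditions in (i) at all positions other than $T$. Those conditions hold together with probability $(1-1/p)^{2n-3}$. Given this residue, $a'_{n-1}$ is uniformly distributed in an arithmetic progression with $p^g$ terms and difference $p^{T-g}$. Since $p\sigma_{n-1}$ is prime to $\sigma_n$, the number
\begin{equation*}
y'_n-y_n=\sum_{h<n}\sigma_h(a_h-a'_h)
\end{equation*}
is divisible by $\sigma_n$ with probability $1/\sigma_n+O(p^{-g})$. Given $l\bmod p^T$, the condition at $T$ has probability $1-1/p$. Given $l\bmod p^L$, condition (ii) for $\mathbf m$ has probability $1/\sigma_n$.

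Therefore $\mathbf m$ and $\mathbf m'$ are both good with probability $\theta^2+O(p^{-g})$. It follows that $\operatorname{Var}(X)=o(\mathbb E[X]^2)$. By Chebyshev's inequality, $X(l)\ge(\gamma_n-\varepsilon)(\log_pK)^{n-1}$ for all but $o(K)$ of the integers $l\le K$.
\end{proof}

\subsection{The size of each line}
Propositions \ref{prop:relations} and \ref{prop:count} together give:

\begin{thm}\label{thm:greek}
The space of linear relations among the $w_n(k)$ Greek letter elements in $\Ext^{n,2k}$ has dimension $O(\lambda(k)^{n-2})$. For each $\varepsilon>0$, we have $w_n(k)\ge(\gamma_n-\varepsilon)(\log_pk)^{n-1}$ for almost all $k$ divisible by $p-1$. For those $k$, all but a proportion $O(1/\log k)$ of these elements form a linearly independent set.
\end{thm}

\begin{thm}\label{thm:main}
Let $s\ge2$. For all $k\ge2$, the group $\Ext^{s,2k}$ is killed by $D_k$ and has rank $O((\log k)^{s-1})$. For every $\varepsilon>0$, its rank is at least $(\gamma_s-\varepsilon)(\log_pk)^{s-1}$ for all $k$ in a subset of density one of the multiples of $p-1$.
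\end{thm}

\begin{proof}
The first statement is Proposition \ref{prop:exponent} together with Corollary \ref{cor:upper}(1). The second follows from Theorem \ref{thm:greek} with $n=s$.
\end{proof}

We can now compare the $s$-line with the $s$-th power of the Riemann $\zeta$-function.

\begin{cor}\label{cor:series}
For $s\ge2$, we have $\sum_{k\le K}\log|\Ext^{s,2k}|\asymp K(\log K)^{s-1}$. Hence the series
\begin{equation*}
Z_s(z)=\sum_{k\ge1}\log|\Ext^{s,2k}|\,k^{-z}
\end{equation*}
has abscissa of convergence $1$, and $Z_s(z)\asymp\zeta(z)^s$ as $z\to1^+$ along the real axis.
\end{cor}

\begin{proof}
By Proposition \ref{prop:exponent}, the length of $\Ext^{s,2k}$ lies between its rank and $\ord(k)+2$ times its rank. Since $\sum_{k\le K}\ord(k)=O(K)$, the first claim follows from Theorem \ref{thm:main}. The second follows by partial summation.
\end{proof}

\section{Growth of $K(n)$-local homotopy groups}

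Fix $n\ge2$. Let $E$ be Morava $E$-theory for the Honda formal group over $\F=\F_{p^n}$. Let $\Sn=\mathcal O_D^\times$ be the Morava stabilizer group, let $\Pi$ be a uniformizer of $\mathcal O_D$, and put $\Gn=\Sn\rtimes\operatorname{Gal}(\F/\Fp)$. Let
\begin{equation*}
J=(p,v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})
\end{equation*}
be an invariant sequence. Put $a=\max a_h$, and let $\rho$ be the least power of $p$ with $\rho\ge a$. Then $y^\rho\in J$ for all $y\in I_n$, and $v_n^\rho$ is invariant modulo $J$.

The module $E_t/J$ has length $\prod a_h$ for even $t$. We will show that its cohomology is much smaller.

\begin{thm}\label{thm:stabilizer}
We have $\dim H^s_c(\Gn;E_t/J)=O(\lambda(a)^{s+n-1})$, uniformly in $t$ and $J$.
\end{thm}

After multiplication by a power of $v_n$, every class comes from $H^s(BP_*/J)$. To apply Corollary \ref{cor:upper}, we need to control that power by a polynomial in $a$. The next two subsections do this on the level of cochains.

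\subsection{The excess filtration}
Let $B=v_n^{-1}BP_*/J$, and let $\Omega$ be its unnormalized cobar complex:
\begin{equation*}
\Omega^s=B[t_i^{(l)}:i\ge1,\ 1\le l\le s].
\end{equation*}
This ring classifies chains of $s$ strict isomorphisms of $p$-typical formal group laws. The $s+1$ laws in the chain give $s+1$ \emph{vertex maps} $B\to\Omega^s$.

Give each $v_i$ degree $1$, give $v_n^{-1}$ degree $-1$, and give each $t_i^{(l)}$ degree $0$. The monomials of degree at least $d$ span a subcomplex. The associated graded complex $\gr\Omega$ is the cobar complex of $P$ with coefficients in $v_n^{-1}Q_1/J$.

\begin{defn}
The \textbf{excess} of a monomial of weight $k$ and degree $d$ is $k-d|v_n|$. Let $\Omega_{\le e}$ be the span of the monomials of excess at most $e$.
\end{defn}

In each weight, $\Omega_{\le e}$ is one of the steps of the degree filtration, so it is a subcomplex. Excess is additive on products. It is negative for $v_1,\dots,v_{n-1}$ and zero for $v_n$. For each of the remaining variables it is at least half of the weight. Every nonzero monomial has excess at least $-na|v_n|$, so the degree filtration of $\Omega_{\le e}$ is finite in each weight.

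\begin{lem}\label{lem:excess}
For $e\ge0$ and all $k\in\Z$, we have $\dim H^s(\Omega_{\le e})_k=O(\lambda(e+a)^{s+n-1})$.
\end{lem}

\begin{proof}
Put $K=2e+3na|v_n|$. Multiplication by $v_n^\rho$ is an automorphism of $\Omega_{\le e}$. So we may assume that $K\le k<K+\rho|v_n|$.

Consider a monomial of excess at most $e$. Its factor in $v_1,\dots,v_{n-1}$ has weight at most $na|v_n|$. Its factor in the $v_i$ with $i>n$ and the $t_i^{(l)}$ has excess at most $e+na|v_n|$, and hence weight at most $2e+2na|v_n|$. If the monomial has weight $k\ge K$, then the exponent of $v_n$ in it is nonnegative.

Thus $\gr(\Omega_{\le e})_k$ is a direct summand of the weight $k$ part of the cobar complex of $Q_1/J$. Now apply Corollary \ref{cor:upper}(2).
\end{proof}

Let $\bar B=B/(v_{n+1},v_{n+2},\dots)=E(n)_*/J$. Let $\bar\Omega$ be the cobar complex of the induced Hopf algebroid over $\bar B$. So $\bar\Omega^s$ is the quotient of $\Omega^s$ by the images of the $v_{n+i}$, $i\ge1$, under all the vertex maps. Give it the quotient filtration, and let $\bar\Omega_{\le e}$ be the image of $\Omega_{\le e}$.

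We use the following change of rings theorem \cite{Hovey,HoveySadofsky}. Let $(A,\Gamma)$ be a flat Hopf algebroid, and let $A\to A'$ be a ring map. If $\eta_R\colon A\to A'\otimes_A\Gamma$ is faithfully flat, then the map to the induced Hopf algebroid over $A'$ is a quasi-isomorphism on cobar complexes.

\begin{lem}\label{lem:change}
The map $\Omega_{\le e}\to\bar\Omega_{\le e}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $R=\Fp[v_1,\dots,v_{n-1}]/J$. This is a local Artinian ring, and $\gr\Omega^s$ is flat over it. Let $T^{(l)}_i$ be the coordinates of the composite of the first $l$ isomorphisms in the chain. These are also polynomial generators of $\Omega^s$ over $B$. For $l\ge1$, the image of $v_{n+i}$ under the $l$-th vertex map has leading form
\begin{equation*}
r_i^{(l)}=\sum_{j=1}^{n+i}v_j\bigl(T^{(l)}_{n+i-j}\bigr)^{p^j},\qquad T_0^{(l)}=1.
\end{equation*}
Modulo $v_1,\dots,v_{n-1}$ and $v_{n+1},\dots,v_{n+i}$, this is $v_n(T_i^{(l)})^{p^n}$. So for every $N$, the elements $v_{n+i}$ and $r_i^{(l)}$ with $i\le N$ form a regular sequence modulo the maximal ideal of $R$. By flatness, they form a regular sequence in $\gr\Omega^s$.

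When the leading forms of generators of an ideal are a regular sequence, they generate its ideal of leading forms. Letting $N$ grow, we find that $\gr\bar\Omega$ is the cobar complex of the Hopf algebroid induced from $(\gr B,\gr B\otimes P)$ along $\gr B\to\gr\bar B$.

Next we check that $\eta_R\colon\gr B\to(\gr\bar B)[t_1,t_2,\dots]$ is faithfully flat. The target is flat over $R$ through $\eta_R$. Indeed, $\eta_R$ is unitriangular on $v_1,\dots,v_n$, so it extends to an automorphism of the target fixing the $t_i$. Modulo the maximal ideal of $R$, the map is
\begin{equation*}
\Fp[v_n^{\pm1},v_{n+1},\dots]\longrightarrow\Fp[v_n^{\pm1}][t_1,t_2,\dots],\qquad v_{n+i}\longmapsto v_nt_i^{p^n},
\end{equation*}
which is faithfully flat. Since that ideal is nilpotent, the fiber criterion applies.

The change of rings theorem now shows that $\gr\Omega\to\gr\bar\Omega$ is a quasi-isomorphism. It preserves weight and degree. The lemma follows because the filtrations are finite in each weight.
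\end{proof}

\subsection{Cocycles of bounded level}
We recall Morava's theorem in its cochain form; see \cite{Devinatz} and \cite[\S6.2]{green}. Let $\mu=\F^\times\subseteq\Sn$ be the Teichm\"uller subgroup. The ring $E_*/J$ is a $\mu$-Galois extension of $\bar B\otimes\F$. The ring $\bar\Omega^s\otimes\F$ is the ring of continuous homogeneous cochains $\Sn^{s+1}\to E_*/J$ that are invariant under right multiplication by $\mu$ in each variable. Averaging over $\mu$ is a retraction onto this subcomplex, and
\begin{equation*}
H^s(\bar\Omega)\otimes\F\cong H^s_c(\Sn;E_*/J)\cong H^s_c(\Gn;E_*/J)\otimes\F.
\end{equation*}
Put $U_N=1+\Pi^{N+1}\mathcal O_D$. Modulo $I_n$, the cochains in $\bar\Omega^s\otimes\F$ that factor through $\Sn/U_N$ form an \'etale algebra over $\F[v_n^{\pm1}]$. It has a basis consisting of the monomials
\begin{equation}\label{eqn:basis}
\prod_{l\le s}\prod_{i\le N}\bigl(t_i^{(l)}\bigr)^{e_{i,l}},\qquad0\le e_{i,l}<p^n.
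\end{equation}

\begin{lem}\label{lem:level}
There is an $e=O(a^{n+1})$ such that $H^s(\bar\Omega_{\le e})\to H^s(\bar\Omega)$ is surjective.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $E_0/p$. Choose $N_0$, depending only on $p$ and $n$, so that $U_{N_0}$ acts trivially on the $\mathfrak m$-adic associated graded of $E_*/p$. We may also assume that for all $N\ge N_0$, the group $U_N$ is uniform and $U_N^p=U_{N+n}$.

For $g\in U_{N_0}$, the operator $g-1$ raises the $\mathfrak m$-adic filtration of $E_*/p$ by one. So $g^{p^j}-1=(g-1)^{p^j}$ raises it by $p^j$. As $\mathfrak m^{na}$ vanishes in $E_0/J$, the group $U_{N_1}$ acts trivially on $E_*/J$, where $N_1=N_0+n\lceil\log_p(na)\rceil$.

By Lazard \cite{Lazard}, the mod $p$ cohomology of a uniform group is the exterior algebra on $H^1$. So for $N\ge N_1$, restriction from $U_N$ to $U_{N+n}$ is zero on $H^b_c(-;E_*/J)$ for all $b>0$. Compare the Hochschild--Serre spectral sequences of $\Sn$ for these two normal subgroups. A class in $H^s_c(\Sn;E_*/J)$ of filtration less than $s$ for $U_N$ has strictly larger filtration for $U_{N+n}$. After $s$ steps, every class is inflated from $\Sn/U_N$, where $N=N_1+ns$. By averaging, it is represented by a cocycle in $\bar\Omega^s\otimes\F$ that factors through $\Sn/U_N$.

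The $\rho$-th power of a cochain depends only on its reduction modulo $I_n$. So the $\rho$-th powers of the monomials \eqref{eqn:basis} factor through $\Sn/U_N$. They again form a basis modulo $I_n$, because the algebra is \'etale. Since $I_n$ is nilpotent, they span, over $\bar B\otimes\F$, all the cochains in $\bar\Omega^s\otimes\F$ that factor through $\Sn/U_N$.

Monomials in $\bar B$ have excess at most $0$. The $\rho$-th power of a monomial \eqref{eqn:basis} has excess at most $e=\rho sp^{n+N+1}$. Finally, $\rho=O(a)$ and $p^N=O(a^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stabilizer}]
Take $e$ as in Lemma \ref{lem:level}. By Lemmas \ref{lem:level} and \ref{lem:change}, $H^s_c(\Gn;E_{2k}/J)$ has dimension at most $\dim H^s(\Omega_{\le e})_k$. By Lemma \ref{lem:excess}, this is $O(\lambda(a)^{s+n-1})$.
\end{proof}

\subsection{Homotopy groups}
The $E(n)$-local Adams--Novikov spectral sequence has a horizontal vanishing line at $E_\infty$ that is independent of the spectrum. This is a theorem of Hopkins and Ravenel; see \cite[Chapter 8]{orange} and \cite{HoveySadofsky}. Let $s_0=s_0(p,n)$ be its height, and put $c=s_0+n-1$.

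A \emph{generalized Moore spectrum} $M(p^{a_0},v_1^{a_1},\dots,v_{h-1}^{a_{h-1}})$ is an iterated cofiber of self-maps inducing multiplication by the listed elements on $BP$-homology. Such spectra exist for every $h$. Each has a self-map inducing multiplication by a power of $v_h$; see \cite{HS} and \cite[\S4]{HoveyStrickland}.

\begin{thm}\label{thm:moore}
Let $M=M(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})$, and put $a=\max_{h\ge1}a_h$. Then
\begin{equation*}
\len\pi_kL_{K(n)}M=O(a_0\lambda(a)^c),
\end{equation*}
uniformly in $M$ and in $k\in\Z$.
\end{thm}

\begin{proof}
As $M$ has type $n$, its $K(n)$-localization is its $E(n)$-localization. So the length is at most $\sum_{s\le s_0}\len H^s_c(\Gn;E_{k+s}M)$. The $p$-adic filtration of $E_*M$ has $a_0$ quotients, each isomorphic to $E_*/J$. Now apply Theorem \ref{thm:stabilizer}.
\end{proof}

For the last result we use the theorem of \cite{OpenAI}: for every finite $p$-local spectrum $X$ and every integer $k$, the $\Z_p$-module $\pi_kL_{K(n)}X$ is finitely generated.

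\begin{cor}\label{cor:Kn}
Let $X$ be a finite $p$-local spectrum of type at least $h$, where $1\le h\le n-1$. Then
\begin{equation*}
\len\pi_kL_{K(n)}X=O\bigl((|k|+1)^{n-1-h}\lambda(|k|)^c\bigr),
\end{equation*}
with a constant depending on $X$. Moreover, $\rank\pi_kS^0_{K(n)}=O((|k|+1)^{n-2}\lambda(|k|)^c)$. In particular, the rank of $\pi_kS^0_{K(2)}$ grows at most polylogarithmically at every prime.
\end{cor}

\begin{proof}
The finite spectra satisfying the stated bound form a thick subcategory. By the thick subcategory theorem \cite{HS}, it suffices to treat one generalized Moore spectrum $M$ of type $h$. Let $v\colon\Sigma^dM\to M$ induce a power of $v_h$, and write $\ell_k(Y)=\len\pi_kL_{K(n)}Y$. Each $\ell_k(M)$ is finite, since $M$ is $p$-power torsion and its $K(n)$-local homotopy groups are finitely generated. The cofiber sequence for $v^j$ gives
\begin{equation}\label{eqn:cofiber}
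|\ell_{k+jd}(M)-\ell_k(M)|\le\ell_{k+jd}(M/v^j)+\ell_{k+jd+1}(M/v^j).
\end{equation}

Suppose that $h=n-1$. Then $M/v^j$ is a generalized Moore spectrum of type $n$ with $a=O(j)$. By Theorem \ref{thm:moore}, the right side of \eqref{eqn:cofiber} is $O(\lambda(j)^c)$. Every integer $k$ differs from one of $0,\dots,d-1$ by a multiple of $d$ of size $O(|k|)$. This proves the claim for $h=n-1$.

For $h<n-1$, we descend on $h$. Apply \eqref{eqn:cofiber} with $j=1$ a total of $O(|k|)$ times, using the bound for the type $h+1$ spectrum $M/v$ each time.

Finally, $(\pi_kS^0_{K(n)})/p$ embeds in $\pi_kL_{K(n)}(S^0/p)$. So the statement about the sphere follows from the case $h=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdamsII} J. F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.

\bibitem{AdamsIV} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

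\bibitem{Andrews} M. Andrews, \emph{The $v_1$-periodic part of the Adams spectral sequence at an odd prime}, Ph.D. thesis, MIT, 2015.

\bibitem{Behrens} M. Behrens, \emph{Congruences between modular forms given by the divided $\beta$ family in homotopy theory}, Geom. Topol. \textbf{13} (2009), 319--357.

\bibitem{Burklund} R. Burklund, \emph{How big are the stable homotopy groups of spheres?}, arXiv:2203.00670.

\bibitem{Devinatz} E. S. Devinatz, \emph{Morava's change of rings theorem}, The \v Cech centennial, Contemp. Math. \textbf{181}, Amer. Math. Soc., 1995, 83--118.

\bibitem{EZ} E. Elmanto and N. Zhang, \emph{Equivariant algebraic $K$-theory and Artin $L$-functions}, arXiv:2405.03578.

\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory. II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{Hovey} M. Hovey, \emph{Morita theory for Hopf algebroids and presheaves of groupoids}, Amer. J. Math. \textbf{124} (2002), 1289--1318.

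\bibitem{HoveySadofsky} M. Hovey and H. Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. \textbf{60} (1999), 284--302.

\bibitem{HoveyStrickland} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no. 666.

\bibitem{Lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{Miller} H. R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem{MRW} H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977), 469--516.

\bibitem{Novikov} S. P. Novikov, \emph{The methods of algebraic topology from the viewpoint of cobordism theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 855--951.

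\bibitem{OpenAI} OpenAI, \emph{Finite generation for the $K(n)$-local sphere}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PS} B. J. Parshall and L. L. Scott, \emph{Bounding Ext for modules for algebraic groups, finite groups and quantum groups}, Adv. Math. \textbf{226} (2011), 2065--2088.

\bibitem{green} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{orange} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies \textbf{128}, Princeton Univ. Press, 1992.

\bibitem{Shimomura} K. Shimomura, \emph{Novikov's $\mathrm{Ext}^2$ at the prime $2$}, Hiroshima Math. J. \textbf{11} (1981), 499--513.

\bibitem{SY} K. Shimomura and A. Yabe, \emph{The homotopy groups $\pi_*(L_2S^0)$}, Topology \textbf{34} (1995), 261--289.

\bibitem{WZ} X. Wang and Q. Zheng, \emph{The convergence of $\widetilde\alpha_s^{(n)}h_0h_k$}, Sci. China Ser. A \textbf{41} (1998), 622--628.

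\bibitem{Zhang} N. Zhang, \emph{Analogs of Dirichlet $L$-functions in chromatic homotopy theory}, Adv. Math. \textbf{399} (2022), 108267.

\end{thebibliography}

\end{document}
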